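\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\rmd{\mathrm{d}}
\def\cU{\mathcal{U}}
\def\cB{\mathcal{B}}
\def\cW{\mathcal{W}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of contraction for kinetic Langevin samplers with non-convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schuh and Whalley proved that the Euler, BU and UBU discretizations of kinetic Langevin dynamics converge in $L^1$-Wasserstein distance, at a dimension-free rate, for potentials that are strongly convex only at large distances. We give a short, self-contained proof that treats the three schemes at once. The distance function is built from the Gaussian error function, on which a reflection coupling acts exactly as a deterministic contraction would. The estimate at small distances then reduces to the triangle inequality. The rate obtained is at least the original one, the step size is no longer restricted by the radius of non-convexity, and the UBU scheme contracts in every step, without a prefactor.
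\end{abstract}

\section{Introduction}

Let $U:\R^d\to\R$ be a potential, $\gamma>0$ a friction parameter and $(B_t)_{t\ge0}$ a standard Brownian motion in $\R^d$. The kinetic Langevin dynamics
\begin{align}\label{eq:LD}
\begin{cases}
\rmd X_t=V_t\,\rmd t\\
\rmd V_t=-\nabla U(X_t)\,\rmd t-\gamma V_t\,\rmd t+\sqrt{2\gamma}\,\rmd B_t
\end{cases}
\end{align}
preserves the probability measure $\mu_\infty\propto\exp(-U(x)-|v|^2/2)\,\rmd x\,\rmd v$, and its discretizations serve to sample from this measure. This paper is about how quickly three such discretizations forget their initial condition when $U$ may have several wells.

For strongly convex $U$ and large friction, it suffices to drive two copies of the chain by the same noise \cite{CCBJ,SZ,LPW}. Without convexity, the usual tool is reflection coupling \cite{LR} together with a concave function of the distance \cite{Eberle}. Eberle, Guillin and Zimmer \cite{EGZ} adapted this method to \eqref{eq:LD}. Schuh \cite{Schuh} obtained dimension-free rates by gluing their norm to a second one at large distances; see \cite{HN} for a recent application. In discrete time, reflection is combined with a maximal coupling of the Gaussian increments \cite{BDJ,EM,BEZ}. Chak and Monmarch\'e \cite{CM} used this coupling for generalized Hamiltonian Monte Carlo, including the OBABO scheme.

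Building on \cite{Schuh,CM}, Schuh and Whalley \cite{SW} proved for the Euler, BU and UBU schemes with step size $h$ that the laws $\mu_k,\nu_k$ of two copies after $k$ steps satisfy
\[
\cW_1(\mu_k,\nu_k)\le \mathbf M e^{-ckh}\,\cW_1(\mu_0,\nu_0),
\]
with $c$ and $\mathbf M$ independent of $d$ and $h$. At small distances their proof distinguishes three regimes, and in two of them it estimates a second-order Taylor remainder on suitably chosen events. This analysis and a matrix computation for large distances are carried out once for the Euler scheme and once for BU. A further argument transfers the result to UBU.

Our contribution is a proof in which the regimes and the Taylor expansions disappear. Let $\Psi$ be a rescaled error function. If two Gaussian vectors with means at distance $t$ are coupled by reflection, their distance $S$ satisfies the identity $\E[\Psi(S)]=\Psi(\theta t)$ with an explicit $\theta<1$. This identity is known. It underlies the total variation bounds of Durmus and Moulines \cite{DM}; see also \cite{DBD}, and \cite{BCS} for meeting probabilities of kinetic chains. We observe that it persists, as an inequality, when a nonnegative quantity is added to $S$ inside $\Psi$. This is what degenerate noise requires, since the noise acts on only one of the two terms of the norm of \cite{EGZ}. We also write the three schemes in a single form, so that each estimate is proved once. The two norms and the idea of gluing them are taken from \cite{EGZ,Schuh,SW}, but no result of these papers is used.

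\paragraph{Notation}
We write $|\cdot|$ for the Euclidean norm and $\preceq$ for the order on symmetric matrices. For a metric $\rho$ on $\R^{2d}$, $\cW_\rho(\mu,\nu)$ is the infimum of $\E[\rho(Y,Y')]$ over all couplings $Y\sim\mu$, $Y'\sim\nu$. For the Euclidean metric we write $\cW_1$. A superscript $+$ marks the value of a quantity after one step.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} recalls the schemes and the assumption on $U$ and explains the idea of the proof. Section~\ref{sec:main} states the results. The distance and the coupling are constructed in Section~\ref{sec:construction}, and the contraction estimates are proved in Section~\ref{sec:proofs}.

\section{Discretization schemes and preliminaries}\label{sec:prelim}

\subsection{Euler--Maruyama discretization}

One step of size $h>0$ from $(x,v)$ is
\[
X^+=x+hv,\qquad V^+=v-h\nabla U(x)-h\gamma v+\sqrt{2\gamma h}\,\xi,\qquad \xi\sim\mathcal N(0,I_d).
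\]

\subsection{The BU and UBU splitting schemes}

Let $\cB$ be the map $(x,v)\mapsto(x,v-h\nabla U(x))$. Let $\cU_t$ be the random map that solves \eqref{eq:LD} exactly over a time $t$ with the force $\nabla U$ removed. A BU step applies $\cB$ and then $\cU_h$. A UBU step applies $\cU_{h/2}$, then $\cB$, then $\cU_{h/2}$. Every application of $\cU$ uses independent noise.

\subsection{Assumptions}

\begin{assumption}\label{ass}
The potential has the form $U(x)=\frac12x\cdot Kx+G(x)$, where $K$ is symmetric, $K\succeq\kappa I_d$ for some $\kappa>0$, and for some $R\ge0$
\[
(\nabla G(x)-\nabla G(y))\cdot(x-y)\ge0\qquad\text{whenever }|x-y|>R.
\]
The gradients $\nabla U$ and $\nabla G$ are Lipschitz with constants $L$ and $L_G$.
\end{assumption}

This is the setting of \cite{SW}. Every potential with Lipschitz gradient that is $\kappa$-strongly convex at distances larger than $R$ satisfies it with $K=\kappa I_d$. For $|z|>R$ we have $z\cdot Kz\le z\cdot(\nabla U(z)-\nabla U(0))\le L|z|^2$. By homogeneity,
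\begin{equation}\label{eq:KL}
\kappa I_d\preceq K\preceq LI_d .
\end{equation}

\subsection{Sketch of the distance function and the coupling}

Take $\gamma=1$. Let $(z,w)$ be the difference of two copies of the Euler chain, let $q=z+w$, and let $F$ be the difference of the gradients of $U$. Then
\[
z^+=(1-h)z+hq,\qquad q^+=q-hF+\sqrt{2h}\,(\xi-\xi'),\qquad |F|\le L|z|.
\]
Suppose that the noise term could be removed and $q-hF$ multiplied by a factor $\theta\le1-6Lh$ instead. The triangle inequality would then show that the norm $2L|z|+|q|$ contracts. Lemma~\ref{lem:gauss} says that reflection coupling permits exactly this substitution inside $\Psi$. Since $\Psi$ flattens out, we use this argument only on a bounded set. Outside that set, a quadratic norm contracts under synchronous coupling. The distance $\rho$ is a concave function of a minimum of two expressions, one for each norm, and the smaller expression decides which coupling is used.

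\section{Main results}\label{sec:main}

Define
\begin{equation}\label{eq:constants}
\alpha=2L\gamma^{-2},\qquad \epsilon=\tfrac12\min(1,\alpha),\qquad R_0=(1+\alpha)R\sqrt{30L_G/\kappa},\qquad \delta=e^{-8LR_0^2}.
\end{equation}

\begin{theorem}[Contraction for the Euler, BU and UBU schemes]\label{thm:main}
Let $U$ satisfy Assumption~\ref{ass}, and let $\gamma,h>0$ satisfy
\begin{equation}\label{eq:cond}
\gamma^2\ge13L_G^2/\kappa,\qquad \gamma h\le\tfrac18,\qquad L\gamma^{-1}h\le\tfrac1{100}.
\end{equation}
Let $\rho$ be the metric \eqref{eq:rho}, which does not depend on $h$. For each of the three schemes there is a Markovian coupling of two copies of the chain such that, for all starting points $(x,v),(x',v')\in\R^{2d}$ and all $k\in\mathbb N$,
\[
\E\big[\rho((\mathbf X_k,\mathbf V_k),(\mathbf X_k',\mathbf V_k'))\big]\le(1-ch)^k\rho((x,v),(x',v')),
\]
where
\begin{equation}\label{eq:c}
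c=\frac{\delta\epsilon\kappa}{12(1+\alpha)\sqrt{\gamma^2+4\kappa}}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proofs}.

\begin{corollary}[Contraction in $L^1$-Wasserstein distance]\label{cor}
Under the same hypotheses, the laws $\mu_k,\nu_k$ of two copies of any of the three chains satisfy
\[
\cW_\rho(\mu_k,\nu_k)\le e^{-ckh}\,\cW_\rho(\mu_0,\nu_0),\qquad
\cW_1(\mu_k,\nu_k)\le\mathbf Me^{-ckh}\,\cW_1(\mu_0,\nu_0),
\]
where
\[
\mathbf M=\frac{4\max(\gamma(1+\alpha),1)}{\delta\epsilon\min(\sqrt{2\kappa},1)}.
\]
Each chain has a unique invariant probability measure $\mu_{h,\infty}$, and both bounds apply with $\nu_k=\mu_{h,\infty}$.
\end{corollary}

\begin{proof}
For the first bound, start the coupled chain from an arbitrary coupling of $\mu_0$ and $\nu_0$ and take the infimum. The second bound follows from \eqref{eq:equiv} below. The transition kernel preserves the space of laws with a finite first moment, which is complete for $\cW_1$ and hence for $\cW_\rho$. Banach's fixed point theorem gives $\mu_{h,\infty}$. The chain converges in law to $\mu_{h,\infty}$ from every point, hence from every initial law, so there is no other invariant probability measure.
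\end{proof}

\begin{remark}[Relation to the original statements]\label{rem:compare}
The contraction theorems of \cite[Sections 3.1 and 3.3]{SW} assert the same inequality for a different metric, with an additional prefactor in the case of UBU. Their hypotheses include
\[
\gamma^2\ge13L_G^2/\kappa,\qquad \gamma h\le\tfrac18,\qquad L\gamma^{-1}h\le\tfrac1{256\cdot75}
\]
or stronger bounds, so they imply \eqref{eq:cond}. They also restrict $h$ in terms of $R$, which is not needed here. In Section~\ref{sec:compare} we check that $c$ is at least the rate of \cite{SW} for each scheme, and that $\mathbf M$ is at most their constant.
\end{remark}

\begin{remark}[Asymptotic bias]
Let $\pi_h$ be the transition kernel and $r_s$ the norm defined in Section~\ref{sec:dist}. Since $\rho\le r_s$, Corollary~\ref{cor} and the triangle inequality give
\[
\cW_\rho(\mu_\infty,\mu_{h,\infty})\le(1-e^{-clh})^{-1}\,\cW_{r_s}(\mu_\infty,\mu_\infty\pi_h^l),\qquad l\ge1.
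\]
The right-hand side is a finite-time discretization error, in the norm used for the error analysis of \cite{SW}. That analysis is separate from the contraction theorem and we do not repeat it.
\end{remark}

\section{Coupling and distance construction}\label{sec:construction}

\subsection{Distance function}\label{sec:dist}

For two states put $z=x-x'$, $w=v-v'$ and $q=z+\gamma^{-1}w$. Define two norms of $(z,w)$ by
\[
r_s=\alpha|z|+|q|,\qquad r_l^2=\gamma^{-2}z\cdot Kz+\tfrac12|q|^2+\tfrac12\gamma^{-2}|w|^2 .
\]
The first is the norm of \cite{EGZ}. The second is the norm of \cite{Schuh,SW} with their parameter $\tau$ set to zero. Let
\[
\Psi(t)=\int_0^te^{-2Ls^2}\,\rmd s,\qquad f(t)=\tfrac12\big(\Psi(t)+\delta t\big).
\]
On $[0,\infty)$ the function $f$ is concave, with $f(0)=0$ and $\delta/2\le f'\le1$. We set
\begin{equation}\label{eq:rho}
\rho((x,v),(x',v'))=f\big(\min\{r_s,\;R_0+\epsilon r_l\}\big).
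\end{equation}

\begin{lemma}\label{lem:metric}
We have $2\epsilon r_l\le r_s$. The function $\rho$ is a metric, and $\frac12\delta\epsilon r_l\le\rho\le r_s$.
\end{lemma}

\begin{proof}
In the coordinates $(z,q)$, split the vector as $(z,0)+(0,q)$. By \eqref{eq:KL},
\[
r_l\le\sqrt{(1+\alpha)/2}\;|z|+|q|\le\max(1,\alpha)|z|+|q|.
\]
Multiplying by $2\epsilon=\min(1,\alpha)$ gives $2\epsilon r_l\le r_s$. Hence $m=\min\{r_s,R_0+\epsilon r_l\}$ satisfies $\epsilon r_l\le m\le r_s$, which gives the bounds on $\rho$.

The function $m$ is subadditive. Indeed, if $m=r_s$ at both $y_1$ and $y_2$, use the triangle inequality for $r_s$. Otherwise $m(y_1)+m(y_2)\ge R_0+\epsilon r_l(y_1)+\epsilon r_l(y_2)\ge m(y_1+y_2)$. As $f$ is increasing and concave with $f(0)=0$, it follows that $\rho$ is a metric.
\end{proof}

Comparing the two norms with the Euclidean one, we obtain
\begin{equation}\label{eq:equiv}
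\frac{\delta\epsilon\min(\sqrt{2\kappa},1)}{2\sqrt2\,\gamma}\,|(z,w)|\le\rho\le\frac{\sqrt2\max(\gamma(1+\alpha),1)}{\gamma}\,|(z,w)|.
\end{equation}

\subsection{Reflection coupling and the error function}

The next lemma is the only probabilistic estimate in the paper.

\begin{lemma}\label{lem:gauss}
Let $u\in\R^d$, $\sigma>0$ and $\theta=(1+16L\sigma^2)^{-1/2}$. There is a coupling of $\xi,\xi'\sim\mathcal N(0,I_d)$ such that $S=|u+\sigma(\xi-\xi')|$ satisfies $\E[S]=|u|$ and
\begin{equation}\label{eq:key}
\E[\Psi(A_0+A_1S)]\le\Psi(A_0+A_1\theta|u|)\qquad\text{for all }A_0\ge0,\ A_1\ge1.
\end{equation}
\end{lemma}

\begin{proof}
If $u=0$, take $\xi'=\xi$. Otherwise let $e=u/|u|$, let $B$ be a standard Brownian motion in $\R^d$, and let $T$ be the first zero of $Y_t=|u|+2\sigma\,e\cdot B_t$. By the reflection principle, $B_t'=B_t-2(e\cdot B_{t\wedge T})e$ is also a standard Brownian motion. Take $\xi=B_1$ and $\xi'=B_1'$, so that $S=Y_{1\wedge T}$. On $\{T>1\}$ we have $S=Y_1$. On $\{T\le1\}$ we have $S=0$, and the conditional law of $Y_1$ is symmetric. Therefore
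\[
\E[\phi(S)]=\E[\phi(Y_1)]\qquad\text{for every odd Lipschitz function }\phi.
\]
The choice $\phi(t)=t$ gives $\E[S]=|u|$.

Next take $\phi=\Psi$. Up to a constant factor, $\Psi(t)$ equals $\mathbb P[\zeta\le t]-\frac12$, where $\zeta\sim\mathcal N(0,1/(4L))$ is independent of $B$. The variable $\zeta-2\sigma\,e\cdot B_1$ has the law of $\zeta/\theta$, so $\mathbb P[\zeta\le Y_1]=\mathbb P[\zeta\le\theta|u|]$. Hence
\begin{equation}\label{eq:identity}
\E[\Psi(S)]=\Psi(t_0),\qquad t_0=\theta|u|.
\end{equation}

Finally, the ratio
\[
A_1\Psi'(A_0+A_1t)/\Psi'(t)=A_1\exp\big(-2L[(A_0+A_1t)^2-t^2]\big)
\]
is non-increasing on $[0,\infty)$. If $\lambda$ is its value at $t_0$, then $t\mapsto\Psi(A_0+A_1t)-\lambda\Psi(t)$ attains its maximum over $[0,\infty)$ at $t_0$. Evaluate this function at $S$, take expectations and use \eqref{eq:identity}.
\end{proof}

\subsection{Coupling construction for the three schemes}\label{sec:coupling}

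Replacing $(x,v,h,U)$ by $(\gamma x,v,\gamma h,U(\cdot/\gamma))$ turns each scheme into the same scheme with friction $1$. It divides $K,\kappa,L,L_G$ by $\gamma^2$ and multiplies $R,R_0,r_s,r_l,\rho$ by $\gamma$. It leaves $\alpha,\epsilon,\delta,ch$ and the conditions \eqref{eq:cond} unchanged. \emph{From now on we therefore take $\gamma=1$}, so that
\begin{equation}\label{eq:cond1}
L_G^2\le\kappa/13,\qquad h\le\tfrac18,\qquad \alpha h=2Lh\le\tfrac1{50}.
\end{equation}

The map $\cU_t$ is given by
\[
X_t=x+(1-e^{-t})v+\sqrt2\int_0^te^{-(t-s)}B_s\,\rmd s,\qquad X_t+V_t=x+v+\sqrt2B_t .
\]
Write $B_s$ as $(s/t)B_t$ plus a Brownian bridge independent of $B_t$. The noise in $X_t$ then becomes $b'\sqrt2B_t$ plus a term independent of $B_t$, where $b'=\int_0^t(s/t)e^{-(t-s)}\rmd s\in[0,1-e^{-t}]$. Apply this to the last $\cU$ step of BU or UBU and put $\sigma\xi=\sqrt2B_t$. One step of any of the three schemes then takes the form
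\begin{align*}
\bar X&=x+a_0v+\chi_0,\\
X^+&=x+av-bh\nabla U(\bar X)+b'\sigma\xi+\chi_1,\\
X^++V^+&=x+v-h\nabla U(\bar X)+\sigma\xi+\chi_2 .
\end{align*}
Here $\bar X$ is the point where the force is evaluated. The vector $\xi\sim\mathcal N(0,I_d)$ is independent of the remaining noise $\chi=(\chi_0,\chi_1,\chi_2)$, whose law does not depend on $(x,v)$. The coefficients are as follows, with $b'=0$ and $\chi=0$ for the Euler scheme.
\[
\begin{array}{l|cccc}
&a_0&a&b&\sigma^2\\\hline
\text{Euler}&0&h&0&2h\\
\text{BU}&0&1-e^{-h}&1-e^{-h}&2h\\
\text{UBU}&1-e^{-h/2}&1-e^{-h}&1-e^{-h/2}&h
\end{array}
\]
We shall use only the inequalities
\begin{equation}\label{eq:coef}
0\le a_0\le h/2,\qquad h-h^2/2\le a\le h,\qquad 0\le b'\le b\le a,\qquad\sigma^2\ge h .
\end{equation}

The two copies always share $\chi$. Put
\[
\bar z=\bar X-\bar X'=z+a_0w,\qquad F=\nabla U(\bar X)-\nabla U(\bar X'),\qquad\tilde q=q-hF .
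\]
These quantities are determined by the two states and $\chi$, and
\begin{equation}\label{eq:diff}
z^+=z+aw-bhF+b'\sigma(\xi-\xi'),\qquad q^+=\tilde q+\sigma(\xi-\xi').
\end{equation}

\paragraph{Synchronous coupling:} If $r_s>R_0+\epsilon r_l$, we take $\xi'=\xi$.

\paragraph{Reflection coupling:} If $r_s\le R_0+\epsilon r_l$, then conditionally on $\chi$ we draw $(\xi,\xi')$ from Lemma~\ref{lem:gauss} with $u=\tilde q$.

\medskip
In both cases each of $\xi,\xi'$ is standard normal conditionally on $\chi$, so each copy performs a step of the scheme. The construction is measurable in the two states. Repeating it with independent noise defines the Markovian coupling.

\section{Proofs}\label{sec:proofs}

Throughout this section, Assumption~\ref{ass}, \eqref{eq:cond1} and \eqref{eq:coef} are in force.

\subsection{Large distances}

\begin{proposition}\label{prop:large}
If $\xi'=\xi$ and $r_s\ge R_0$, then
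\[
r_l^+\le r_l-\frac{2ch}{\delta\epsilon}\,r_s .
\]
\end{proposition}

\begin{proof}
Put $Z=(\bar z\cdot K\bar z)^{1/2}$, $W=|w|$ and $D^2=Z^2+W^2$. We first show that, at any distance,
\begin{equation}\label{eq:energy}
(r_l^+)^2\le r_l^2-\tfrac25hD^2+hL_GR^2 .
\end{equation}
Let $g=F-K\bar z$ be the difference of the gradients of $G$. By Assumption~\ref{ass} and \eqref{eq:cond1},
\begin{equation}\label{eq:g}
|g|\le L_G|\bar z|\le Z/\sqrt{13},\qquad -g\cdot\bar z\le L_GR^2 .
\end{equation}
With $p=(a/h)w-bF$, equation \eqref{eq:diff} reads $z^+=z+hp$ and $q^+=q-hF$, so that $w^+=w-h(p+F)$. Expand the squares, and then substitute $z=\bar z-a_0w$ and $F=K\bar z+g$:
\begin{align*}
\frac{(r_l^+)^2-r_l^2}{h}&=2p\cdot Kz-p\cdot w-F\cdot(z+2w)+h\,p\cdot Kp+\tfrac h2|F|^2+\tfrac h2|p+F|^2\\
&=-D^2-g\cdot\bar z-2g\cdot w+E_1+E_2,
\end{align*}
where
\[
E_1=(p-w)\cdot(2K\bar z-w)+a_0F\cdot w+\tfrac h2|F|^2+\tfrac h2|p+F|^2,\qquad E_2=p\cdot K(hp-2a_0w).
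\]
By \eqref{eq:KL} and \eqref{eq:g}, both $|K\bar z|$ and $|F|$ are at most $P=(\sqrt L+1/\sqrt{13})Z$. By \eqref{eq:cond1}, $\sqrt h\,P\le Z/5$. From \eqref{eq:coef} we get
\[
|p-w|\le\tfrac h2(W+2P),\qquad |p+F|\le W+P,\qquad \max\big(|p|,\,|p-2a_0w/h|\big)\le W+hP .
\]
Consequently,
\begin{align*}
E_1&\le\tfrac h2\big[(W+2P)^2+PW+P^2+(W+P)^2\big]\le h(W+2P)^2\le\big(\tfrac18+\tfrac4{25}\big)D^2,\\
E_2&\le Lh(W+hP)^2\le\tfrac1{100}(W+Z)^2\le\tfrac1{50}D^2 .
\end{align*}
Also $2|g\cdot w|\le D^2/\sqrt{13}$. Since $\frac18+\frac4{25}+\frac1{50}+\frac1{\sqrt{13}}<\frac35$, this proves \eqref{eq:energy}.

It remains to compare $D$ with the two norms. From $z=\bar z-a_0w$ and $q=\bar z+(1-a_0)w$ we obtain
\[
r_s\le(1+\alpha)Z/\sqrt\kappa+2W,\qquad
r_l^2\le(Z+W/2)^2+\tfrac12W^2+\tfrac12(Z/\sqrt\kappa+W)^2 .
\]
Here we used $\alpha a_0\le1$ and $a_0\sqrt L\le\frac12$. As $(1+\alpha)^2\ge4\alpha\ge8\kappa$, it follows that
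\begin{equation}\label{eq:D}
r_s^2\le\frac{2(1+\alpha)^2}{\kappa}D^2,\qquad r_l^2\le\frac32D^2+\frac12\Big(1+\frac1\kappa\Big)D^2=\frac{1+4\kappa}{2\kappa}D^2 .
\end{equation}
If $r_s\ge R_0$, the first bound gives $D^2\ge15L_GR^2$, and then \eqref{eq:energy} gives $(r_l^+)^2\le r_l^2-hD^2/3$. For $r_l=0$ the proposition follows at once. Otherwise, using the product of the two bounds in \eqref{eq:D},
\[
r_l^+\le r_l-\frac{hD^2}{6r_l}\le r_l-\frac{h\kappa}{6(1+\alpha)\sqrt{1+4\kappa}}\,r_s=r_l-\frac{2ch}{\delta\epsilon}\,r_s .\qedhere
\]
\end{proof}

\subsection{Small distances}

\begin{proposition}\label{prop:small}
If the reflection coupling is used and $r_s\le2R_0$, then
\[
\E[f(r_s^+)]\le f(r_s)-\tfrac12\delta\epsilon h\,r_s .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:diff} and \eqref{eq:coef}, $z^+$ is the convex combination
\[
z^+=(1-a)z+(a-b)q+(b-b')\tilde q+b'q^+ .
\]
Hence $r_s^+\le A_0+A_1|q^+|$, where
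\[
A_0=\alpha\big[(1-a)|z|+(a-b)|q|+(b-b')|\tilde q|\big],\qquad A_1=1+\alpha b' .
\]
Since $\bar z=(1-a_0)z+a_0q$, we have $|\tilde q|\le|q|+\frac{\alpha h}2(|z|+\frac h2|q|)$. For $t\in[0,1]$ this gives
\begin{align*}
A_0+A_1t|\tilde q|&\le\alpha(1-a)|z|+\alpha(a-b)|q|+(t+\alpha b)|\tilde q|\\
&\le\alpha(1-a)|z|+(t+\alpha a)|q|+(1+\alpha h)\tfrac{\alpha h}2\big(|z|+\tfrac h2|q|\big)\\
&\le\big(1-\tfrac25h\big)\alpha|z|+\big(t+\tfrac54\alpha h\big)|q|=:\Lambda(t).
\end{align*}
The last step uses $\frac{15}{16}h\le a\le h\le\frac18$ and $(1+\alpha h)/2\le0.51$. Lemma~\ref{lem:gauss}, applied conditionally on $\chi$, now yields
\[
\E[\Psi(r_s^+)]\le\Psi(\Lambda(\theta)),\qquad\E[r_s^+]\le\Lambda(1).
\]
Moreover $\theta\le(1+8\alpha h)^{-1/2}\le1-3\alpha h$, because $(1-6s)(1+8s)\ge1$ for $0\le s\le1/24$. In particular $\Lambda(\theta)\le r_s\le2R_0$. On $[0,2R_0]$ we have $\Psi'\ge\delta$, so $\Psi(\Lambda(\theta))\le\Psi(r_s)+\delta(\Lambda(\theta)-r_s)$. Therefore
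\[
\E[f(r_s^+)]-f(r_s)\le\tfrac\delta2\big(\Lambda(\theta)+\Lambda(1)-2r_s\big)\le-\tfrac\delta2\,h\big(\tfrac45\alpha|z|+\tfrac12\alpha|q|\big)\le-\tfrac12\delta\epsilon h\,r_s .\qedhere
\]
\end{proof}

\subsection{Global contraction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $r_s>R_0+\epsilon r_l$. Then the coupling is synchronous and $r_s\ge R_0$. By Proposition~\ref{prop:large} and $f'\ge\delta/2$,
\[
\rho^+\le f(R_0+\epsilon r_l^+)\le f(R_0+\epsilon r_l)-ch\,r_s=\rho-ch\,r_s .
\]
Suppose next that $r_s\le R_0+\epsilon r_l$. Then the reflection coupling is used, and $r_s\le2R_0$ because $\epsilon r_l\le r_s/2$. Since $\kappa\le1+\alpha$, we have $c\le\delta\epsilon/2$. By Proposition~\ref{prop:small},
\[
\E[\rho^+]\le\E[f(r_s^+)]\le f(r_s)-ch\,r_s=\rho-ch\,r_s .
\]
As $\rho\le r_s$, both cases give $\E[\rho^+]\le(1-ch)\rho$. The theorem follows by the Markov property.
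\end{proof}

\subsection{Comparison of the constants}\label{sec:compare}

We verify the last claim of Remark~\ref{rem:compare}, still with $\gamma=1$. Nothing above depends on this subsection. A subscript $*$ marks the quantities of \cite[Sections 3 and 4.1]{SW}, whose $\alpha$ and $r_s$ agree with ours.

Let $L_GR^2>0$. The rates $c_*$ for all three schemes satisfy
\[
c_*\le\tfrac18f_*'(R_*)\,\epsilon_*\,\mathcal E_*\min(\kappa,\tfrac12),
\]
where $R_*$ is the radius called $R_1$ in \cite{SW}, and
\[
f_*'(R_*)=\tfrac12e^{-128LR_*^2},\qquad \epsilon_*\le\epsilon,\qquad\mathcal E_*=\min\Big(\frac{\sqrt\kappa}{\sqrt8\,\alpha},\frac12\Big).
\]
By its definition, $R_*$ is at least the supremum of $r_s$ over the set
\[
\big\{\kappa|z|^2+\tfrac12|q|^2+\tfrac12|w|^2\le L_GR^2/\tau_*\big\},\qquad \tau_*=\min(\tfrac18,\tfrac\kappa4).
\]
Taking $w=0$ and using $\tau_*(\kappa+\frac12)\le\kappa/4$, we find $R_*^2\ge4(1+\alpha)^2L_GR^2/\kappa=\frac2{15}R_0^2$. Hence
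\[
\delta\ge e^{-60LR_*^2}\ge2f_*'(R_*).
\]
The constant $\mathbf M_*$ is our $\mathbf M$ with $2f_*'(R_*)\epsilon_*$ in place of $\delta\epsilon$, so $\mathbf M\le\mathbf M_*$. Furthermore $(1+\alpha)\mathcal E_*\le\frac12+\sqrt{\kappa/8}$, and so
\[
\frac{c_*}{c}\le\frac34\Big(\frac12+\sqrt{\frac\kappa8}\Big)\sqrt{1+4\kappa}\,\min\Big(1,\frac1{2\kappa}\Big)\le\frac{9\sqrt3}{16}<1 .
\]
The middle expression is maximal at $\kappa=\frac12$.

In the strongly convex case $R=0$, Schuh and Whalley use the quadratic norm alone and record rates of at most $\min(\kappa/8,1/16)$. The same can be done here. By \eqref{eq:energy} and \eqref{eq:D}, the synchronous coupling contracts $r_l$ for all three schemes at the rate
\[
\frac{2\kappa}{5(1+4\kappa)}\ge\min\Big(\frac\kappa8,\frac1{16}\Big).
\]

\end{document}
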